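\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{topsep=0pt,leftmargin=2em}

\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Intrinsic distance and total curvature of entire minimal graphs]{Intrinsic distance and total curvature of entire minimal graphs in Heisenberg space}
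\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manzano's theorem that no entire minimal graph in Heisenberg space $\mathrm{Nil}_3(\tau)$ has finite total curvature or quadratic area growth. We show that the intrinsic distance from a fixed point of such a graph is comparable to the Euclidean distance between the projections. This also yields that the intrinsic area growth is exactly cubic, which settles a conjecture of Manzano and Nelli, and a few more lines recover Manzano's quadratic height estimate. The only non-elementary ingredient is the classical convexity of the dual spacelike graph in $\mathbb{L}^3$, whose gradient flow provides short paths in the minimal graph.
\end{abstract}

\maketitle

\section{Introduction}

Among the homogeneous $3$-manifolds $\mathbb{E}(\kappa,\tau)$, the Heisenberg space $\Nil(\tau)=\mathbb{E}(0,\tau)$, $\tau\neq0$, is the one that fibers over the Euclidean plane. We regard it as $\R^3$ with the metric
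\begin{equation}\label{eqn:ds}
\df x^2+\df y^2+\bigl(\df z+\tau(y\,\df x-x\,\df y)\bigr)^2.
\end{equation}
An \emph{entire graph} is a surface $\Sigma_u=\{z=u(x,y)\}$ with $u\in C^\infty(\R^2)$, and it will be identified with $\R^2$ by vertical projection. Its first-order geometry is described by
\[Gu=(u_x+\tau y,\,u_y-\tau x)\qquad\text{and}\qquad\omega=\sqrt{1+|Gu|^2}.\]

Entire minimal graphs in $\Nil(\tau)$ are abundant: Fernández and Mira~\cite{FM} classified them by means of holomorphic quadratic differentials. Their metric behavior at infinity is hard to read from that classification. In connection with the study of stable surfaces, Manzano, Pérez and Rodríguez~\cite{MPR} conjectured that none of these graphs has \emph{quadratic area growth}, meaning that the intrinsic balls $B^\Sigma_R(q)$ about some point $q$ have area $O(R^2)$ as $R\to\infty$. Manzano~\cite{Man19} showed that their Gauss curvature $K$ is negative, so that the conjecture amounts to $\int|K|\,\df A=\infty$, and he has recently proved it.

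\begin{theorem}[{\cite[Thm.~1.1]{Man26}}]\label{thm:FTC}
If $\tau\neq0$, an entire minimal graph in $\Nil(\tau)$ has neither finite total curvature nor quadratic area growth.
\end{theorem}

The proof in~\cite{Man26}, the only earlier one we know of, is by contradiction. A graph with finite total curvature is uniformized by $\mathbb{C}$. Jacobi equations and curvature estimates for the dual surface in the Lorentz--Minkowski space $\mathbb{L}^3$ show that $\log\omega$ is subharmonic with finite Riesz mass. Growth and energy estimates then force the Hopf differential of the dual surface to vanish, which is incompatible with its conformal type.

We give a direct proof that uses no conformal structure, stability operator or holomorphic differential. The part of an entire graph lying over a disk of radius $R$ has area at least $\frac{2\pi|\tau|}{3}R^3$, by the divergence theorem~\cite{ManNel}. Hence it suffices to show that this part is contained in an intrinsic ball of radius comparable to $R$.

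\begin{theorem}\label{thm:distance}
The intrinsic distance $d$ of an entire minimal graph $\Sigma_u\subset\Nil(\tau)$ satisfies
\[|p-q|\leq d(p,q)\leq 18\,\omega(q)^2\,|p-q|,\quad\text{for all }p,q\in\R^2.\]
\end{theorem}

The idea is as follows. The dual surface is the graph of a convex function $v$, and the gradient lines of $v$ lift to horizontal curves of $\Sigma_u$, so their intrinsic and Euclidean lengths agree. We let the segment from $p$ to $q$ move by the flow of $-\nabla v$ for a time proportional to $|p-q|$. By convexity, it does not get longer, and it ends up in a region where $\omega$ is bounded. The displaced segment and the orbits of its two endpoints form the required path.

\medskip
The same flow gives the second main result of~\cite{Man26}, which had been conjectured by Manzano and Nelli~\cite{ManNel}.

\begin{theorem}[{\cite[Thm.~1.3]{Man26}}]\label{thm:height}
For each entire minimal graph $\Sigma_u\subset\Nil(\tau)$ there is $C>0$ such that $|Gu|\leq C(1+r)$ and $|u|\leq C(1+r^2)$, where $r=(x^2+y^2)^{1/2}$.
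\end{theorem}

Following~\cite{ManNel}, area can be measured in intrinsic balls, in balls of $\Nil(\tau)$, or in solid vertical cylinders. The corresponding (intrinsic, extrinsic or cylindrical) growth is \emph{exactly cubic} if the area at radius $R$ lies between two positive multiples of $R^3$ for large $R$.

\begin{corollary}\label{coro:area}
The intrinsic, extrinsic and cylindrical area growths of an entire minimal graph in $\Nil(\tau)$ are all exactly cubic.
\end{corollary}

The extrinsic and cylindrical cases are~\cite[Cor.~1.4]{Man26}. The intrinsic case was conjectured in~\cite{ManNel} and left open in~\cite{Man26}. As far as we know, it is new, and so is Theorem~\ref{thm:distance}.

The duality we use is due to Lee~\cite{Lee}, after Calabi. The convexity of $v$, due to Cheng and Yau~\cite{CY} and Treibergs~\cite{Treibergs}, is the one substantial result that we quote. It is also an ingredient of~\cite{ManNel} and~\cite{Man26}, where gradient bounds are obtained by studying $v$ along straight lines. The contraction and decay properties of convex gradient flows in Lemma~\ref{lemma:flow} are elementary versions of classical results, see Brézis~\cite{Brezis}. The use of descent curves as short paths was suggested by the length bounds of Manselli and Pucci~\cite{MP}, although we do not need their theorem.

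Section~\ref{sec:preliminaries} introduces the dual function and two standard area inequalities. Theorems~\ref{thm:distance} and~\ref{thm:FTC} are proved in Section~\ref{sec:FTC}, and Theorem~\ref{thm:height} and Corollary~\ref{coro:area} in Section~\ref{sec:growth}.

\medskip
\noindent\textbf{AI statement.} This note, including its proofs, was produced by an AI system.

\section{Preliminaries}\label{sec:preliminaries}

The reflection $z\mapsto-z$ is an isometry from $\Nil(\tau)$ to $\Nil(-\tau)$ that leaves $\omega$ unchanged, so we assume $\tau>0$ from now on. We fix an entire minimal graph $\Sigma_u\subset\Nil(\tau)$. The symbols $\langle\cdot,\cdot\rangle$, $|\cdot|$, $\nabla$, $\Div$, $\Delta$ and $\Hess$ always refer to the Euclidean metric of $\R^2$, and $D_R(q)$ is the open Euclidean disk of center $q$ and radius $R$.

\subsection{The duality}
By~\eqref{eqn:ds}, the length in $\Sigma_u$ of a tangent vector $Y\in\R^2$ is given by
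\begin{equation}\label{eqn:metric}
\|Y\|^2=|Y|^2+\langle Gu,Y\rangle^2,\qquad\text{whence}\qquad |Y|\leq\|Y\|\leq\omega|Y|.
\end{equation}
In particular, $\Sigma_u$ is complete, and its area element is $\df A=\omega\,\df x\,\df y$.

Let $J(a,b)=(-b,a)$. The minimal surface equation $\Div(Gu/\omega)=0$ says that $JGu/\omega$ is curl-free, so there is $v\in C^\infty(\R^2)$ with $\omega\nabla v=JGu$. Since $\Div(JGu)=(u_x+\tau y)_y-(u_y-\tau x)_x=2\tau$, this \emph{dual function} satisfies
\begin{equation}\label{eqn:dual}
\langle Gu,\nabla v\rangle=0,\qquad 1-|\nabla v|^2=\omega^{-2},\qquad \Div(\omega\nabla v)=2\tau.
\end{equation}
The last two identities mean that the graph of $v$ is spacelike and has constant mean curvature $\tau$ in $\mathbb{L}^3$. Therefore, the following result applies to $v$.

\begin{proposition}[\cite{CY,Treibergs}]\label{prop:convex}
If $v\in C^\infty(\R^2)$ satisfies $|\nabla v|<1$ and
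\[\Div\biggl(\frac{\nabla v}{\sqrt{1-|\nabla v|^2}}\biggr)=2\tau\]
for a constant $\tau>0$, then $v$ is convex.
\end{proposition}

This is equivalent to Cheng and Yau's bound $k_1^2+k_2^2\leq4\tau^2$ for the principal curvatures of the graph of $v$. Indeed, $k_1+k_2=2\tau$, so the bound holds if and only if $k_1,k_2\geq0$, and the second fundamental form is a positive multiple of $\Hess v$.

\subsection{Area inequalities}
Both lemmas below are known, and we include their short proofs. The first one comes from~\cite[Prop.~4]{ManNel}, see also~\cite[Rmk.~4.7]{Man26}. The second one goes back to Fiala and Hartman, see~\cite{Hartman}.

\begin{lemma}\label{lemma:cylinder}
For all $q\in\R^2$ and $R>0$, we have $\int_{D_R(q)}\omega\,\df x\,\df y\geq\frac{2\pi\tau}{3}R^3$.
\end{lemma}

\begin{proof}
If $n$ is the outer unit normal of $D_s(q)$, then~\eqref{eqn:dual} and the divergence theorem give $\int_{\partial D_s(q)}\omega\geq\int_{\partial D_s(q)}\langle\omega\nabla v,n\rangle=2\pi\tau s^2$. Now integrate over $s\in(0,R)$.
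\end{proof}

\begin{lemma}\label{lemma:hartman}
Let $B_R$ be a metric ball of radius $R$ in a complete surface with Gauss curvature $K$, and let $K^-=\max\{-K,0\}$. Then
\[\area(B_R)\leq\frac{R^2}{2}\Bigl(2\pi+\int_{B_R}K^-\,\df A\Bigr).\]
\end{lemma}

\begin{proof}
In geodesic polar coordinates, $B_R$ is the region $0<s<\ell(\theta)$ up to a null set, where $\ell(\theta)$ is the minimum of $R$ and the cut distance in the direction $\theta$. There $\df A=f\,\df s\,\df\theta$, where $f>0$ satisfies $f_{ss}=-Kf\leq K^-f$, with $f=0$ and $f_s=1$ at $s=0$. Hence $f(s,\theta)\leq s\bigl(1+\int_0^{\ell(\theta)}K^-f\,\df s'\bigr)$, and it remains to integrate in $s$ and $\theta$.
\end{proof}

\section{Infinite total curvature}\label{sec:FTC}

Let $\phi_t:\R^2\to\R^2$ be the flow of $-\nabla v$. It is defined for all $t$ because $|\nabla v|<1$.

\begin{lemma}\label{lemma:flow}
Given $q\in\R^2$ and $R>0$, set $T=8\,\omega(q)^2R$.
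\begin{enumerate}[label=\emph{(\alph*)}]
\item For all $p\in\R^2$, we have $|\phi_T(p)-p|\leq d(\phi_T(p),p)\leq T$.
\item The map $\phi_T$ does not increase the Euclidean length of curves.
\item If $|p-q|\leq R$, then $\omega(\phi_T(p))\leq2\,\omega(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eqn:metric} and~\eqref{eqn:dual}, the orbits have speed $\|\nabla v\|=|\nabla v|<1$, which gives (a).

For any vector $Y_0$ at $p$, the vector $Y(t)=\df\phi_t(Y_0)$ solves $Y'=-(\Hess v)Y$. Since $v$ is convex, $|Y(t)|$ is non-increasing, and (b) follows. The choice $Y_0=\nabla v(p)$ gives $Y(t)=\nabla v(\phi_t(p))$, so $|\nabla v|$ is also non-increasing along the orbits.

To prove (c), write $p'=\phi_T(p)$ and $a=|\nabla v(q)|<1$, and note that $|p'-q|\leq R+T$ by (a). We have $v(p)\leq v(q)+R$ because $|\nabla v|<1$, and $v(p')\geq v(q)-a(R+T)$ because $v$ lies above its tangent plane at $q$. Therefore,
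\[T\,|\nabla v(p')|^2\leq\int_0^T|\nabla v(\phi_t(p))|^2\,\df t=v(p)-v(p')\leq 2R+aT.\]
Since $1-a\geq\frac12(1-a^2)=\frac12\,\omega(q)^{-2}$, we conclude from~\eqref{eqn:dual} that
\[\frac{1}{\omega(p')^{2}}=1-|\nabla v(p')|^2\geq1-a-\frac{2R}{T}\geq\frac{1}{2\,\omega(q)^2}-\frac{1}{4\,\omega(q)^2}=\frac{1}{4\,\omega(q)^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
The lower bound is clear from~\eqref{eqn:metric}. For the upper bound, assume $p\neq q$ and apply Lemma~\ref{lemma:flow} with $R=|p-q|$. The image under $\phi_T$ of the segment from $p$ to $q$ has Euclidean length at most $R$ by (b), and $\omega\leq2\,\omega(q)$ along it by (c). Thus $d(\phi_T(p),\phi_T(q))\leq2\,\omega(q)R$ by~\eqref{eqn:metric}. Using (a) at both endpoints and $\omega(q)\geq1$, we get
\[d(p,q)\leq 2T+2\,\omega(q)R\leq18\,\omega(q)^2R.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FTC}]
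Let $q\in\R^2$ and $R>0$. By Theorem~\ref{thm:distance}, the intrinsic ball $B_R^\Sigma(q)$ contains the part of $\Sigma_u$ over the disk of center $q$ and radius $R/(18\,\omega(q)^2)$. Lemma~\ref{lemma:cylinder} then gives
\begin{equation}\label{eqn:cubic}
\area\bigl(B^\Sigma_R(q)\bigr)\geq cR^3,\qquad\text{where }c=\frac{2\pi\tau}{3\cdot18^3\,\omega(q)^6}>0,
\end{equation}
so the area growth is not quadratic. By Lemma~\ref{lemma:hartman}, $\int_{B_R^\Sigma(q)}K^-\,\df A\geq2cR-2\pi$, so the total curvature is not finite.
\end{proof}

\begin{example}
The minimal graph $u=\tau xy$ shows why the segment has to be moved. Its metric is $(1+4\tau^2y^2)\,\df x^2+\df y^2$, so the segment from $(0,0)$ to $(R,R)$ has intrinsic length at least $\tau R^2$. Here $v=\frac{1}{2\tau}(1+4\tau^2y^2)^{1/2}$, and the flow pushes the segment towards the axis $y=0$, where $\omega=1$. As the time tends to infinity, our path approaches the broken line through $(R,0)$, whose intrinsic length is $2R$.
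\end{example}

\section{Area, height and gradient estimates}\label{sec:growth}

Lemma~\ref{lemma:flow} bounds $\omega$ at the end of an orbit. The equation satisfied by $v$ carries this bound back to the starting point.

\begin{proposition}\label{prop:linear}
For all $p,q\in\R^2$, we have
\begin{equation}\label{eqn:linear}
\omega(p)\leq2\,\omega(q)+16\,\tau\,\omega(q)^2\,|p-q|.
\end{equation}
\end{proposition}

\begin{proof}
Convexity gives $\Delta v\geq0$, so the last identity in~\eqref{eqn:dual} implies that
\[\tfrac{\df}{\df t}\,\omega(\phi_t(p))=-\langle\nabla\omega,\nabla v\rangle=\omega\,\Delta v-2\tau\geq-2\tau.\]
Hence $\omega(p)\leq\omega(\phi_T(p))+2\tau T$ for all $T\geq0$. If $p\neq q$, it suffices to apply Lemma~\ref{lemma:flow}.(c) with $R=|p-q|$. The case $p=q$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Set $\omega_0=\omega(0,0)$. By~\eqref{eqn:linear}, $|Gu|\leq\omega\leq2\omega_0+16\tau\omega_0^2r$. The vector $Gu-\nabla u=(\tau y,-\tau x)$ is orthogonal to the rays from the origin, so the radial derivative of $u$ is bounded in absolute value by $|Gu|$. Integration along rays yields
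\[|u(x,y)-u(0,0)|\leq2\omega_0r+8\tau\omega_0^2r^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:area}]
The intrinsic ball $B_R^\Sigma(q)$ lies in the ball of $\Nil(\tau)$ with the same center and radius, which in turn lies in the cylinder $D_R(q)\times\R$. By~\eqref{eqn:cubic} and~\eqref{eqn:linear}, the area of $\Sigma_u$ in each of these three sets is at least $cR^3$ and at most
\[\int_{D_R(q)}\omega\,\df x\,\df y\leq2\pi\,\omega(q)R^2+\tfrac{32\pi\tau}{3}\,\omega(q)^2R^3.\qedhere\]
\end{proof}

\begin{remark}
The proof of~\eqref{eqn:linear} depends only on the function $v$, with $\omega=(1-|\nabla v|^2)^{-1/2}$. Thus every $v$ as in Proposition~\ref{prop:convex} satisfies $1-|\nabla v|^2\geq C/(1+r^2)$ for some $C>0$, which is~\cite[Cor.~1.5]{Man26}. We have not optimized the constants. In particular, \eqref{eqn:linear} does not recover the optimal slope $2\tau$ that~\cite[Thm.~4.3]{Man26} gives when $\omega(q)=1$.
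\end{remark}

\end{document}
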